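\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem*{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\err}{\mathcal{E}}

\title{Order, Complexity, and Guaranteed Predictability in Performance Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permutation entropy is often used to judge whether a time series, such as the memory load of a running program, can be forecast. The support for this practice has been largely empirical. This paper determines what a low value guarantees. For every wordlength $n$, we find the least permutation entropy of a stationary series on which no forecast has smaller absolute error than the median. This threshold is the same for all continuous marginal distributions, and it equals the entropy of a symmetric chain decomposition of the binary words of length $n$. Its normalized values for $n=4,5,6$ are $0.520$, $0.464$, and $0.434$. We also give an analogue forecast whose squared normalized error on \emph{any} finite trace with permutation entropy $H(n)$ is at most $(H(n)+\log_2(n+1))/4n$, plus a learning term that vanishes with the length of the trace. Both the factor $1/4$ and the logarithmic term are sharp.
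\end{abstract}

\section{Introduction}

A processor that could anticipate its own load could schedule work and save power. Although computers can be modeled as deterministic dynamical systems \cite{myt}, some of their performance traces resist forecasting. Garland, James, and Bradley \cite{gjb13} proposed \emph{permutation entropy} (PE) \cite{bp} as a way to recognize those traces. In their experiments with the method of analogues \cite{lorenz}, traces with normalized PE below about $0.7$ were forecast well, while those above $0.97$ were forecast badly. They later developed this into a heuristic based on weighted PE \cite{gjb14,wpe}, and the idea has since been applied in ecology and epidemiology \cite{penn,scarp}.

Existing theory does not say when such a rule can be trusted. The growth rate of PE equals the Kolmogorov--Sinai entropy for piecewise monotone interval maps \cite{bkp}, though not for all continuous ones \cite{maga}. These results concern infinite wordlength, whereas practitioners use words of three to seven samples. Information-theoretic limits on prediction \cite{song,catt} use the entropy of the values, which PE does not report. One half of the rule is known to have no general form: at any fixed wordlength, a periodic system can have maximal PE \cite{uk}. The remaining question is how small PE must be before it \emph{forces} a series to be predictable, and how small an error it then forces.

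This paper answers the first part exactly, at every wordlength (Theorem~\ref{thm:threshold}). The guarantee fails at $0.7$: with words of six samples, the correct value is $0.434$. We also find the corresponding threshold for weighted PE. For the second part, we give an error bound that holds on every trace, stationary or not (Theorem~\ref{thm:trace}), and we show that the least PE compatible with a normalized root mean squared error (nRMSE) of $r\in(0,\frac12)$ is
\[
4r^2n-\log_2 n+O(\log\log n)
\]
bits (Theorem~\ref{thm:sharp}).

Several of our tools are classical. The error bounds combine the relation between entropy and error for binary sequences \cite{hr,fmg} with the observation that a pattern and a histogram determine a word \cite{akk,hn}. The threshold uses the symmetric chains of \cite{btk}, in the bracket form of Greene and Kleitman \cite{gk}. Minimizing entropy over chain partitions is a case of minimum entropy coloring \cite{ao,cfj}, and majorization has been applied to ordinal patterns to study noise \cite{sap}. The main new step is to show that the optimal chains occur as the patterns of a single stationary series, in all windows at once, and that this series need not reveal anything about its future coin flips. To our knowledge, the threshold and the sharp tradeoff are new. We report no experiments.

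\section{Modeling Forecast Error}\label{sec:model}

Let $X=(X_t)_{t\in\mathbb Z}$ be a strictly stationary real-valued series. A forecast of $X_0$ is any measurable function of the past $(X_t)_{t<0}$. This covers every embedding and every amount of training data. A bounded series can be rescaled to $[0,1]$, and the best attainable nRMSE is then
\[
\err(X)=\big(\E\operatorname{Var}(X_0\mid\text{past})\big)^{1/2}\le\tfrac12 .
\]

A second way to judge a forecast is to compare it with a constant.

\begin{mydef}[Skill-Free Series]
A stationary series with continuous marginal distribution $F$ and median $m$ is \emph{skill-free} if $\Prob(X_0>m\mid\text{past})=\frac12$ almost surely.
\end{mydef}

Absolute error is minimized precisely by conditional medians. So when $F$ has a finite mean, $X$ is skill-free if and only if no forecast has smaller mean absolute error than the constant $m$. By the tower property, the same then holds at every horizon. The bits $1\{X_t>m\}$ of a skill-free series are independent fair coin flips.

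For a measured trace $x_1,\dots,x_T$, we use the following variant of the method of analogues. Fix $n\ge2$ and write $b_s(u)=1\{x_s>u\}$ for each level $u$. For $t\ge n$, call $s\in[n,t-1]$ a \emph{$u$-analogue} of $t$ if $b_{s-i}(u)=b_{t-i}(u)$ for $1\le i<n$. Let $q_t(u)$ be the mean of $b_s(u)$ over these analogues, or $b_{t-1}(u)$ if there are none. The forecast is
\begin{equation}\label{eq:forecast}
\hat x_t=a+\int_a^{a'}q_t(u)\,du,
\end{equation}
where $[a,a']$ is any interval containing $x_1,\dots,x_{t-1}$. The choice of interval is immaterial, since $q_t$ is $1$ below those values and $0$ above them. In particular, $\hat x_t$ uses only the past.

\section{Measuring Complexity}\label{sec:complex}

Throughout, $n\ge2$, $\log$ is to base two, $H(\cdot)$ applied to a random variable is its Shannon entropy, and $h$ is the binary entropy function.

\begin{mydef}[Permutation Entropy]
The \emph{pattern} $\pi$ of $(X_1,\dots,X_n)$ lists the positions $1,\dots,n$ in increasing order of value, with earlier positions first in a tie. The PE is $H(n)=H(\pi)$, and the normalized PE is $H(n)/\log n!$. The \emph{weighted} PE is the entropy of $\pi$ after the probability measure is reweighted in proportion to the sample variance of $X_1,\dots,X_n$. For a finite trace, one uses a uniformly chosen window.
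\end{mydef}

The \emph{weight} of a word $w\in\{0,1\}^n$ is its number of ones. We call $w$ \emph{compatible} with $\pi$ if $\pi$ lists all the zeros of $w$ before all its ones. Each pattern is compatible with exactly one word of each weight $0,\dots,n$. For any level $u$, the word $W=(1\{X_j>u\})_{j=1}^n$ is compatible with the pattern of $X_1,\dots,X_n$. The pattern and the weight therefore determine $W$, and
\begin{equation}\label{eq:word}
H(W)\le H(n)+\log(n+1).
\end{equation}

A series keeps its PE low by letting many words share one pattern. The most efficient sharing comes from bracket matching \cite{gk}. Read $1$ as an opening bracket and $0$ as a closing one. A $1$ at position $s$ is paired with the first $t>s$, if any, for which $w_s\cdots w_t$ has equally many zeros and ones. Pairs are nested or disjoint, no unpaired position lies inside a pair, and the unpaired positions read $0\cdots01\cdots1$.

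The words with a given set of $j$ pairs form a \emph{chain}, obtained by filling the unpaired positions with $0\cdots01\cdots1$ in all possible ways. It contains one word of each weight $j,\dots,n-j$. The chains partition $\{0,1\}^n$, so the number with $j\le n/2$ pairs is
\[
c_j=\binom nj-\binom n{j-1}.
\]

\begin{mydef}[Bracket Pattern]
The pattern $\beta(w)$ lists first the paired zeros of $w$, then the unpaired positions, then the paired ones. Unpaired positions are listed from left to right. Within each of the other two groups, positions are listed in decreasing order of the position of their partner.
\end{mydef}

For example, the only pair of $010011$ is $(2,3)$, and its bracket pattern is $314562$. The same pattern serves the whole chain $010000$, $010001$, $010011$, $010111$, $110111$. In general, $\beta(w)$ is compatible with $w$ and constant on chains. Different chains have different patterns, because each contains its own word of weight $\lfloor n/2\rfloor$.

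The patterns of overlapping windows of a time series must agree on the overlap. Bracket patterns do.

\begin{lemma}\label{lem:local}
For $s<t$, the relative order of $s$ and $t$ in $\beta(w)$ depends only on the subword $v=w_s\cdots w_t$.
\end{lemma}

\begin{proof}
If $w_s\ne w_t$, the zero comes first. The pairs of $v$ are exactly the pairs of $w$ with both ends in $[s,t]$. Primes denote partners in $w$.

Suppose $w_s=w_t=0$. We claim that $s$ comes first if and only if $t$ is unpaired in $v$. If $t$ is unpaired in $w$, both statements hold. If $t$ is paired in $w$ and $s$ is not, then $t'>s$, and both fail. If both are paired, nesting shows that $t'<s'$ if and only if $t'<s$. The first inequality says that $s$ comes first, and the second that $t$ is unpaired in $v$.

Suppose $w_s=w_t=1$. We claim that $s$ comes first if and only if $s$ is unpaired in $v$. If $s$ is unpaired in $w$, both statements hold. If $s$ is paired in $w$ and $t$ is not, then $s'<t$, and both fail. If both are paired, nesting shows that $t'<s'$ if and only if $s'>t$, which is the claim.
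\end{proof}

The next lemma is the classical extremal property of symmetric chains, in the form that we need.

\begin{lemma}\label{lem:major}
Let $W$ be a random word such that $\Prob(W=w)$ depends only on the weight of $w$. Let $\pi$ be any random pattern that is almost surely compatible with $W$. Then the law of $\beta(W)$ majorizes that of $\pi$. In particular, $H(\pi)\ge H(\beta(W))$.
\end{lemma}

\begin{proof}
Let $a_k$ be the probability of each word of weight $k$. A set of $i$ patterns is compatible with at most $\min\{i,\binom nk\}$ words of weight $k$. So $\pi$ lies in that set with probability at most
\[
\sum_{k=0}^n a_k\min\Big\{i,\binom nk\Big\}.
\]
The chains that contain a word of weight $k$ are the $\binom nk$ longest ones. Hence the $i$ longest chains (or all chains, if there are fewer than $i$) have exactly this total probability. This is majorization, and entropy is Schur-concave \cite{mo}.
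\end{proof}

Let $H_n^*$ be the entropy of $\beta(W)$ when $W$ is uniform. With $L_j=n-2j+1$, the chain counts give
\begin{equation}\label{eq:threshold}
H_n^*=n-2^{-n}\sum_{j=0}^{\lfloor n/2\rfloor}c_jL_j\log L_j .
\end{equation}
This is at most $\log\binom n{\lfloor n/2\rfloor}$, the logarithm of the number of chains. It is at least $n-H(K)$, where $K$ is the weight of $W$, and $H(K)\le\frac12\log(2\pi e(\frac n4+\frac1{12}))$ \cite{ct}. Thus $H_n^*=n-\frac12\log n+O(1)$.

For weighted PE, let $H_n^{\rm w}$ be the entropy of $\beta(W)$ when a word of weight $k$ has probability proportional to $k(n-k)$. Each of the $c_j$ chains with $j$ pairs then has mass
\[
\frac{1}{n(n-1)2^{n-2}}\sum_{k=j}^{n-j}k(n-k).
\]

\section{Locating the Threshold}\label{sec:threshold}

\begin{theorem}\label{thm:threshold}
Let $F$ be any continuous distribution. The values of $H(n)$ taken by skill-free stationary series with marginal $F$ form exactly the interval
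\[
[\,H_n^*,\ \log n!\,].
\]
Every value in it is taken by an ergodic series. One such series has $H(k)=H_k^*$ for all $2\le k\le n$, and its law of patterns of length $n$ majorizes that of every skill-free series.
\end{theorem}

\begin{proof}
For a skill-free series, the word $(1\{X_j>m\})_{j=1}^n$ is uniform and compatible with the pattern. Lemma~\ref{lem:major} gives $H(n)\ge H_n^*$. It also gives the majorization, once we build a skill-free series whose patterns are bracket patterns.

\emph{The order.} Let $(B_t)_{t\in\mathbb Z}$ be fair bits and $(V_t)_{t\in\mathbb Z}$ be uniform on $(0,1)$, all independent. By Lemma~\ref{lem:local}, the bracket patterns of the finite stretches of $B$ fit together into one linear order $\prec$ on $\mathbb Z$. For $s<t$, whether $s\prec t$ is decided by $B_s,\dots,B_t$.

\emph{The values.} Link two times if they carry the same bit and differ by less than $n$. Call the connected components \emph{clusters}. Runs of $n-1$ zeros and runs of $n-1$ ones occur infinitely often in both directions, so almost surely every cluster is finite.

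We assign values within each cluster in time order. At time $t$, let $a$ be the largest value given to an earlier member $s\prec t$, or $B_t$ if there is none. Let $a'$ be the smallest value given to an earlier member $s\succ t$, or $B_t+1$ if there is none. Set
\[
Y_t=a+V_t(a'-a).
\]
By induction, $a<a'$, the values in a cluster are ordered by $\prec$, and $B_t<Y_t<B_t+1$. In a window of length $n$, any two times with the same bit belong to the same cluster. The pattern of $Y$ in every window of length at most $n$ is therefore the bracket pattern of the bits in that window.

The value $Y_t$ is a fixed function of the sequence $(B_{t-i},V_{t-i})_{i\ge0}$. Hence $Y$ is stationary and ergodic, and $B_0$ is independent of its past.

\emph{The marginal.} The distribution function $G$ of $Y_0$ is continuous because of $V_0$, and $G(1)=\frac12$. So $U_t=G(Y_t)$ is uniform, and almost surely $U_t>\frac12$ exactly when $B_t=1$. Almost surely no $Y_t$ lies in one of the countably many intervals on which $G$ is constant, so $U$ has the same patterns as $Y$. The quantile function $F^{-1}$ is strictly increasing. Thus $X_t=F^{-1}(U_t)$ is skill-free, has marginal $F$, and has $H(k)=H_k^*$ for $2\le k\le n$.

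\emph{The other values.} Independently at each time, with probability $\theta$, replace $U_t$ by a fresh uniform point in the same half of $(0,1)$, and then apply $F^{-1}$. The result is still ergodic and skill-free, with marginal $F$. Its pattern probabilities are polynomials in $\theta$, and at $\theta=1$ its values are independent. By continuity, $H(n)$ takes every value from $H_n^*$ to $\log n!$.
\end{proof}

We call the extremal series the \emph{bracket series}. By majorization, it also minimizes every R\'enyi entropy of the patterns among skill-free series. In particular, a skill-free series has at least $\binom n{\lfloor n/2\rfloor}$ allowed patterns, and it can have exactly that many: $20$ of the $720$ when $n=6$.

The bracket series can have nearly the largest possible nRMSE. For $0<\varepsilon<1$, set
\begin{equation}\label{eq:twolevel}
X^\varepsilon_t=(1-\varepsilon)B_t+\varepsilon U_t\in[0,1].
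\end{equation}
This series has the same patterns as $U$. Given its past, the two values of $B_0$ are equally likely, and the two corresponding means of $X^\varepsilon_0$ differ by at least $1-\varepsilon$. So $\err(X^\varepsilon)\ge(1-\varepsilon)/2$.

Assuming a smooth deterministic source does not raise the threshold. Take $V_t=\frac12$, and reset $Y_t$ to $B_t+\frac12$ whenever the cluster of $t$ began more than $M$ steps earlier. The value now depends on finitely many present and past bits. It is therefore a locally constant function on a Smale horseshoe, and it extends to a $C^\infty$ observable. Under the fair-coin measure, the constant $1$ remains a conditional median, and the PE tends to $H_n^*$ as $M\to\infty$. (This observable is not generic in the sense of the embedding theorems, since its past does not reveal the next bit.)

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.25}
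\caption{Thresholds from the formulas of Section~\ref{sec:complex}, and the three lowest-entropy traces at $n=6$ reported in \cite{gjb13}. Entropies are divided by $\log n!$.}
\label{tab:pe}
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & nRMSE & $n=4$ & $n=5$ & $n=6$\\
\hline
threshold $H_n^*$ & & 0.520 & 0.464 & 0.434\\
weighted, $H_n^{\rm w}$ & & 0.542 & 0.474 & 0.441\\
\hline
{\tt col\_major}, cache & 0.0080 & 0.5029 & 0.4515 & 0.3955\\
{\tt row\_major}, cache & 0.0324 & 0.6751 & 0.5458 & 0.4491\\
{\tt col\_major}, IPC & 0.0161 & 0.8356 & 0.7601 & 0.6880\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:pe} compares the threshold with the measurements of \cite{gjb13}. Seven of the eight traces in that study lie above it at all three wordlengths. For each of them, a single series with nRMSE arbitrarily close to $\frac12$ has lower PE at $n=4$, $5$, and $6$. Only the {\tt col\_major} cache-miss trace lies below it.

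\section{Bounding the Error}\label{sec:bounds}

We now quantify what happens below the threshold. Put $\gamma(\delta)=h(\delta)+\delta$, which increases on $[0,\frac12]$ from $0$ to $\frac32$. We use the inequalities
\begin{equation}\label{eq:binary}
4p(1-p)\le h(p),\qquad 2\min\{p,1-p\}\le h(p).
\end{equation}
The first holds because $1-h(p)$ is a power series in $(1-2p)^2$ with no constant term and with nonnegative coefficients summing to one. The second follows from concavity.

\begin{theorem}\label{thm:bound}
Every stationary series in $[0,1]$ satisfies
\begin{equation}\label{eq:bound}
\err(X)^2\le\frac{H(n)+\log(n+1)}{4n}.
\end{equation}
If $H(n)<H_n^*$, and $\delta\in(0,\frac12)$ solves $n\gamma(\delta)=H_n^*-H(n)$, then also
\begin{equation}\label{eq:near}
\err(X)^2\le\tfrac14-\delta^2 .
\end{equation}
Both bounds are met by a forecast that uses only the last $n-1$ values.
\end{theorem}

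\begin{proof}
For each level $u$, let $W=(1\{X_j>u\})_{j=1}^n$ and $p(u)=\Prob(W_n=1\mid W_1,\dots,W_{n-1})$. Forecast $X_n$ by $\int_0^1p(u)\,du$. Since $X_n=\int_0^11\{X_n>u\}\,du$, the Cauchy--Schwarz inequality bounds the mean squared error by
\[
\int_0^1\E\big[p(u)(1-p(u))\big]\,du .
\]
It suffices to bound the integrand for a fixed $u$. Stationarity and \eqref{eq:word} give
\begin{equation}\label{eq:cond}
\E h(p)\le\frac{H(W)}n\le\frac{H(n)+\log(n+1)}{n}.
\end{equation}
Together with \eqref{eq:binary}, this proves \eqref{eq:bound}.

For \eqref{eq:near}, put $d=\E|p-\frac12|$ and $p_j=\Prob(W_j=1\mid W_1,\dots,W_{j-1})$. Stationarity and Jensen's inequality give $\E|p_j-\frac12|\le d$. We modify $W$ using independent randomization. If $p_j>\frac12$ and $W_j=1$, flip that bit with probability $(p_j-\frac12)/p_j$. If $p_j<\frac12$ and $W_j=0$, flip it with probability $(\frac12-p_j)/(1-p_j)$. Each resulting bit $W'_j$ is fair given the earlier original and modified bits, so $W'$ is uniform. The change $Z_j=W'_j-W_j$ is nonzero with probability at most $d$, so $H(Z_j)\le\gamma(d)$.

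Form $\pi'$ from the pattern $\pi$ by moving the positions with $Z_j=-1$ to the front and those with $Z_j=1$ to the back, each group in time order. Then $\pi'$ is compatible with $W'$ and is a function of $(\pi,Z)$. By Lemma~\ref{lem:major},
\[
H_n^*\le H(\pi')\le H(n)+n\gamma(d).
\]
Hence $d\ge\delta$, and $\E[p(1-p)]=\frac14-\E(p-\frac12)^2\le\frac14-\delta^2$.
\end{proof}

To describe the tradeoff between entropy and error, define for $0<r<\frac12$
\[
\Phi_n(r)=\inf\{H(n):\err(X)\ge r\},
\]
where $X$ ranges over stationary series in $[0,1]$. Define $\Phi_n^{\rm w}(r)$ in the same way with weighted PE.

\begin{corollary}\label{cor:limit}
As $r\uparrow\frac12$, we have $\Phi_n(r)\to H_n^*$ and $\Phi_n^{\rm w}(r)\to H_n^{\rm w}$.
\end{corollary}

\begin{proof}
The first limit follows from \eqref{eq:twolevel} and \eqref{eq:near}. For the second, take any sequence of series with $\err(X)\to\frac12$. With $\mu=\E(X_0\mid\text{past})$,
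\[
\tfrac14-\err(X)^2=\E(\mu-\tfrac12)^2+\E[X_0(1-X_0)],
\]
so both terms on the right tend to zero. Put $B_t=1\{X_t>\frac12\}$. Since $|X_0-B_0|\le2X_0(1-X_0)$, we get $\E|X_0-B_0|\to0$, and then $\Prob(B_0=1\mid\text{past})\to\frac12$ in mean. So $W=(B_1,\dots,B_n)$ becomes uniform. Also, the sample variance of the window differs from $K(n-K)/n^2$ by $o(1)$ in mean, where $K$ is the weight of $W$.

In any subsequential limit of the reweighted law of $(W,\pi)$, the pattern is therefore compatible with $W$, and a word of weight $k$ has probability proportional to $k(n-k)$. By Lemma~\ref{lem:major}, the lower limit of the weighted PE is at least $H_n^{\rm w}$. The series \eqref{eq:twolevel} have $\pi=\beta(W)$, so they attain this limit as $\varepsilon\to0$.
\end{proof}

Performance traces are finite and often nonstationary. The bound \eqref{eq:bound} survives both difficulties.

\begin{theorem}\label{thm:trace}
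Let $x_1,\dots,x_T$ be any nonconstant trace with $T\ge n$. Let $R$ be its range, $N=T-n+1$, and $H(n)$ its PE. The forecast \eqref{eq:forecast} satisfies
\begin{multline*}
\frac1{NR^2}\sum_{t=n}^T(x_t-\hat x_t)^2\le\frac{H(n)+\log(n+1)}{4n}\\
+\frac{n+2^{n-1}(1+\ln N)}{N}.
\end{multline*}
\end{theorem}

\begin{proof}
Rescale the trace to span $[0,1]$. By Cauchy--Schwarz, it suffices to prove the same bound for $N^{-1}\sum_{t=n}^T(b_t(u)-q_t(u))^2$ at each fixed $u$.

Let $W$ be the binary word of a uniformly chosen window, and put $\eta=(H(n)+\log(n+1))/n$. By \eqref{eq:word} and the chain rule, $H(W_j\mid W_1,\dots,W_{j-1})\le\eta$ for some $j$. The corresponding conditional mean is a rule that predicts a bit from the $j-1$ preceding bits. By \eqref{eq:binary}, its total squared loss at times $j,\dots,T-n+j$ is at most $N\eta/4$. Extend the rule to unseen contexts with any values in $[0,1]$. Its loss at times $n,\dots,T$ is then at most $N\eta/4+n$. The best fixed rule based on the preceding $n-1$ bits does at least as well.

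Now fix one of the $2^{n-1}$ contexts. Let $y_1,\dots,y_k$ be the bits that follow it, with running means $\bar y_i$. The best fixed rule has loss
\[
\sum_{i=1}^k(y_i-\bar y_k)^2=\sum_{i=2}^k\Big(1-\frac1i\Big)(y_i-\bar y_{i-1})^2
\]
in this context; the identity follows by induction on $k$. The rule $q_t$ loses at most $1$ on $y_1$ and predicts $\bar y_{i-1}$ thereafter. Its excess loss is thus at most $\sum_{i=1}^k1/i\le1+\ln N$. Summing over contexts completes the proof.
\end{proof}

Inequality \eqref{eq:bound} says that $\Phi_n(r)\ge4r^2n-\log(n+1)$. For an upper bound at every $n$, choose at the outset between $X^\varepsilon$, with probability $4r^2/(1-\varepsilon)^2$, and a constant series. The mixture has $\err\ge r$, since revealing the choice can only help a forecaster. Letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:mix}
\Phi_n(r)\le4r^2H_n^*+h(4r^2).
\end{equation}
This shows that the factor $1/4$ in \eqref{eq:bound} is best possible. The logarithmic term might look like an artifact, as only half of it is needed at the threshold. Below the threshold, however, all of it is needed.

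\begin{theorem}\label{thm:sharp}
For each fixed $0<r<\frac12$, as $n\to\infty$,
\[
\Phi_n(r)=4r^2n-\log n+O(\log\log n).
\]
\end{theorem}

\begin{proof}
Only the upper bound remains. The idea is to hide about $\log n$ coin flips in a binary search, whose pattern is the same for every outcome. Fix an integer $\kappa\ge1$, on which implied constants may depend. For large $n$, put $\ell=\lfloor\log n-3\log\log n\rfloor$ and $\varepsilon=1/n$.

\emph{The bits.} A \emph{frame} consists of $\ell$ fair flips, each followed by $\kappa-1$ zeros. Frames follow one another, except that a frame whose flips are all ones is followed by a \emph{search} before the next frame begins.

A search has $2^\ell-1$ steps, labeled in time order by
\[
y=\tfrac12,\ \tfrac14,\tfrac34,\ \tfrac18,\tfrac38,\tfrac58,\tfrac78,\ \dots,\ 1-2^{-\ell}.
\]
Let $z=0.z_1\cdots z_\ell1$ in binary, where the $z_i$ are new fair bits. The step labeled $y$ emits $1\{y>z\}$. Among the labels with denominator $2^i$, the label $0.z_1\cdots z_{i-1}1$ emits the fresh flip $1-z_i$. The other labels with that denominator emit bits determined by $z_1,\dots,z_{i-1}$. A search thus contains $\ell$ flips.

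During a frame, the \emph{state} before a step records the position and whether all flips so far in the frame were ones. During a search, it records the position and the $z_i$ revealed so far. The states form a finite irreducible Markov chain, which we run in its stationary regime. Let $B_t$ be the emitted bits. A given time lies in a search with probability at most $1/(\kappa\ell)$, and it is a flip with probability
\[
\rho_\kappa=\frac{\ell(1+2^{-\ell})}{\kappa\ell+1-2^{-\ell}}\longrightarrow\frac1\kappa .
\]
There are at most $2\kappa\ell$ frame states and $4^\ell$ search states. The entropy of the state is therefore at most $1+\log(2\kappa\ell)+2/\kappa=O(\log\log n)$.

\emph{The values.} In frames, set $X_t=B_t$. In a search, let $J$ count the searches begun since the last run of $n$ consecutive frame steps; this is almost surely finite. With $\psi(v)=v/(1+v)$, give the step labeled $y$ the value
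\[
X_t=\begin{cases}\varepsilon\,\psi(J+y),&B_t=0,\\ 1-\varepsilon\,\psi(J+1-y),&B_t=1.\end{cases}
\]
The series $X$ is stationary. At a flip, $X_t$ is equally likely to lie in $[0,\varepsilon]$ or in $[1-\varepsilon,1]$, even given all earlier bits and the state. Hence
\begin{equation}\label{eq:rate}
\err(X)^2\ge\rho_\kappa(1-2\varepsilon)^2/4 .
\end{equation}

\emph{The patterns.} The searches that meet a window of length $n$ have consecutive values of $J$. The pattern of the window is therefore determined by its initial state and its flips. The steps of the last of these searches are ordered by label, whatever $z$ is. They lie above every other step in the window with bit $0$ and below every other step with bit $1$. So if that search lies wholly inside the window, the pattern does not depend on its $\ell$ flips.

Let $A$ be the event that the window contains a complete search and that its last time is not in a search. On $A$, the last search is complete. A new frame starts within the first $\kappa\ell+2^\ell$ steps of the window. If any of the next $\lfloor n/(2\kappa\ell)\rfloor$ frames triggers a search, the first such search ends inside the window. Hence
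\[
\Prob(A^c)\le\frac1{\kappa\ell}+(1-2^{-\ell})^{\lfloor n/(2\kappa\ell)\rfloor}=O\Big(\frac1{\log n}\Big).
\]

We can now describe the pattern by three items:
\begin{enumerate}
\item the initial state;
\item the number $I$ of searches that start in the window if $A$ occurs, and $I=0$ otherwise;
\item the flips of the window in time order, omitting those of the $I$th such search when $I>0$.
\end{enumerate}
Since $I=O(\log^3n)$, the first two items have entropy $O(\log\log n)$. Given them, a decoder can follow the frames and searches until time $n$, so it knows when the third item ends. The possible third items thus form a prefix-free set, and their conditional entropy is at most their expected length, $\rho_\kappa n-\ell\,\Prob(A)$. It follows that
\begin{equation}\label{eq:code}
H(n)\le\rho_\kappa n-\log n+O(\log\log n).
\end{equation}

\emph{The rate.} Fix $\kappa$ with $1/\kappa<4r^2$. For large $n$, the number $\rho=4r^2/(1-2\varepsilon)^2$ lies between $\rho_\kappa$ and $\rho_1$. Choose at the outset between the two corresponding series, so that the average flip probability is $\rho$. By \eqref{eq:rate}, this mixture has $\err\ge r$. Its PE exceeds the average of the two PEs by at most one bit. Since $\rho n=4r^2n+O(1)$, inequality \eqref{eq:code} gives the result.
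\end{proof}

Normalizing by the range ignores the shape of the marginal distribution. For absolute error, the same ideas give a bound that is sharp to first order for every continuous marginal. Define
\[
M_F(\theta)=\int_{-\infty}^\infty\min\{F(u),\,1-F(u),\,\theta/2\}\,du .
\]

\begin{proposition}
Let $F$ have a finite mean. Every stationary series with marginal $F$ has a forecast with mean absolute error at most
\[
M_F\Big(\frac{H(n)+\log(n+1)}n\Big).
\]
If $F$ is continuous and $0<\theta\le1$, some stationary series with marginal $F$ has $H(n)\le\theta n+1$ and admits no forecast with error below $M_F(\theta)$.
\end{proposition}

\begin{proof}
Let $G$ be the conditional distribution function of $X_n$ given $X_1,\dots,X_{n-1}$. Forecasting its median gives error $\int\E\min\{G(u),1-G(u)\}\,du$. By concavity, the integrand is at most $\min\{F(u),1-F(u)\}$, and also at most $\E\min\{p(u),1-p(u)\}$. Now apply \eqref{eq:binary} and \eqref{eq:cond}.

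For the converse, let $F_1$ be $F$ conditioned on its two tails of mass $\theta/2$ each. With probability $\theta$, use the bracket series with marginal $F_1$. Otherwise, use a constant series whose value is drawn from the remainder of $F$. Then $H(n)\le\theta H_n^*+1\le\theta n+1$. Because the bracket series is skill-free, every forecast has error at least $\theta\int\min\{F_1,1-F_1\}\,du=M_F(\theta)$.
\end{proof}

\section{Conclusions \& Future Work}

Low permutation entropy does guarantee predictability, as \cite{gjb13} suggested, and the guarantee starts exactly at $H_n^*$. Below that value, every stationary series with a continuous marginal and a finite mean can be forecast better than by its median. At that value and at every higher one, some such series cannot. Further down, the worst-case squared nRMSE is governed by $H(n)/4n$, so entropy per sample is the relevant normalization for this purpose.

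At short wordlengths the guarantee is necessarily weak. Taking $r=0.4$ in \eqref{eq:mix} gives a series with nRMSE at least $0.4$ and normalized PE below $0.38$ at $n=6$, which is less than any value in Table~\ref{tab:pe}. The small errors measured in \cite{gjb13} must therefore owe something to structure that PE alone does not capture.

Several questions remain. Our upper bounds concern one-step forecasts, as in \cite{gjb14}, and not the 4000-step forecasts of \cite{gjb13}. We have not determined $\Phi_n(r)$ exactly for fixed $n$ and intermediate $r$. The examples behind Theorem~\ref{thm:sharp} are mixtures of two ergodic series, and we have not treated the ergodic case separately. For weighted PE we have found only the endpoint $H_n^{\rm w}$; the rest of that curve would give a worst-case counterpart to the heuristic of \cite{gjb14}.

\end{document}
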